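# A short proof of the BLM realization of $U_{\mathbb Z}(\widehat{\mathfrak{gl}}_n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu proved that the lattice in $U(\widehat{\mathfrak{gl}}_n)$ defined by the Hall algebra of the cyclic quiver is a Hopf subring, and realized it inside a stable limit of affine Schur algebras. We give a short, self-contained proof. The structure constants of the stable limit are the coefficients of Laurent monomials in the entries of a generic matrix product $XY$. Expanding at the identity matrix replaces $XY$ by $X+Y+XY$ and gives a closed formula for the product of any two elements of Fu's basis. The theorem follows from this formula and a count of submodules modulo $q-1$.

## 1. Introduction

**Known results.** Beilinson, Lusztig and MacPherson [BLM] realized quantum $\mathfrak{gl}_n$ inside a stable limit of $q$-Schur algebras. For the loop algebra $\widehat{\mathfrak{gl}}_n$, Deng, Du and Fu [DDF, Theorem 6.3.4] realized the enveloping algebra over $\mathbb Q$ inside a product of affine Schur algebras. Fu [F1, Theorem 9.2] proved the integral realization, which is the subject of this paper.

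Fu's proof follows the strategy of [BLM]. It computes multiplication by semisimple generators, and reaches general products by induction through triangular relations. Its inputs include:

- the monomial bases of Deng, Du and Xiao, built from generic extensions;
- the Varagnolo–Vasserot homomorphism from the Hall algebra to the affine $q$-Schur algebra;
- the triangular relation [DDF, 3.7.7];
- for the Hopf structure, Green's coproduct and Xiao's antipode.

In [F2], Fu gave a second proof that the lattice is a subring mapping onto the integral affine Schur algebras. That proof uses the double Ringel–Hall algebra, its commutator formulas, and the same triangular relation. Du and Fu [DF1, DF2] proved the quantum analogue, again through generator formulas and triangular relations. Lai and Luo [LL] simplified one input of this strategy by constructing monomial bases in an elementary way. The recent paper [F3, §3] still takes the integral statements from [F1] and [F2]. I know of no simpler proof than these.

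**What is new.** The realization theorem is Fu's. The contribution here is the proof, together with the product formula (2) below. This formula applies to any two basis elements and shows that the structure constants are nonnegative. The formulas of [F1, 7.3] require one factor to be a generator.

The proof uses none of the inputs listed above and no lemma of [F1]. It needs only the Poincaré–Birkhoff–Witt (PBW) theorem, the Krull–Schmidt theorem, and the existence of Hall polynomials. The last is already needed to state the result. Like [F1], we treat the classical case $v=1$.

**Sources of the ideas.** Lemma 1 is Schur's product rule [G, (2.3b)], whose affine form goes back to Yang [Y]. Interpolation of the finite-type rule in one diagonal entry appears in work of Harman, Ryba, and Day–Kujawa; see [DK]. Expansion at the identity is the standard construction of the algebra of distributions of a group [J, I.7]. Lemma 3 is a finite-field version of the torus fixed-point method for quiver Grassmannians used by Cerulli Irelli and by Poettering [P]; compare Szczesny's Hall algebras over $\mathbb F_1$ [S]. Everything we need from these ideas is proved below.

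## 2. Definitions and statement

Fix $n\ge2$ and let $P=\mathbb Z^2/\mathbb Z(n,n)$. A *matrix* is a finitely supported function on $P$, written $A=(a_{ij})_{i,j\in\mathbb Z}$ with $a_{i+n,j+n}=a_{ij}$. Let $E_p=E_{ij}$ be the indicator of $p=(i,j)\in P$, and let $I$ be the identity matrix. The rational matrices, with the commutator bracket, form the loop algebra $\mathfrak g=\mathfrak{gl}_n(\mathbb Q[t,t^{-1}])$. Put $U=U(\mathfrak g)$.

Write $\operatorname{ro}(A)$ and $\operatorname{co}(A)$ for the vectors of row sums and column sums, indexed by $\mathbb Z/n$. Put
$$|A|=\sum_{p\in P}a_p,\qquad \|A\|=\sum_{(i,j)\in P}|i-j|\,a_{ij}.$$
We use the following sets of integer matrices:

- $\widetilde\Theta$: those with nonnegative off-diagonal entries;
- $\Theta$: those with all entries nonnegative;
- $\Theta_r$: those $A\in\Theta$ with $|A|=r$;
- $\Theta^+,\Theta^0,\Theta^-$: the strictly upper triangular, diagonal, and strictly lower triangular members of $\Theta$.

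**Affine Schur algebras.** For $r\ge1$, let $W$ be the group of permutations $w$ of $\mathbb Z$ with $w(s+r)=w(s)+r$. It acts on the right, by composition, on
$$F=\{f:\mathbb Z\to\mathbb Z\mid f(s+r)=f(s)+n\}.$$
For $\lambda\in\mathbb N^n$ with sum $r$, let $f_\lambda\in F$ be the nondecreasing map that takes the value $i$ exactly $\lambda_i$ times on $\{1,\dots,r\}$, for $1\le i\le n$. Its stabilizer is the Young subgroup $W_\lambda$. An underline denotes the sum of a finite subset of $W$. The affine Schur algebra is
$$S_r=\operatorname{End}_{\mathbb ZW}\Big(\bigoplus_\lambda \underline{W_\lambda}\,\mathbb ZW\Big).$$
It has the usual double coset basis $[A]$, $A\in\Theta_r$. The double coset $W_\lambda wW_\mu$ corresponds to the matrix with $a_{ij}=|f_\lambda^{-1}(i)\cap wf_\mu^{-1}(j)|$. The map $[A]$ sends $\underline{W_\mu}$ to $\underline{W_\lambda wW_\mu}$ and kills the other summands. Put $S_0=\mathbb Z$, with $[0]=1$.

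**The BLM algebra.** The *stabilization property* says the following. For $A,B\in\widetilde\Theta$ with $\operatorname{co}(A)=\operatorname{ro}(B)$, there are integer-valued polynomials $\pi_{AB}^C$, zero for all but finitely many $C\in\widetilde\Theta$, such that
$$[A+aI][B+aI]=\sum_C\pi_{AB}^C(a)\,[C+aI]\quad\text{in }S_{|A|+an}\text{ for all large }a.\tag{1}$$
Granting this, let $K$ be the ring with $\mathbb Z$-basis $[A]$, $A\in\widetilde\Theta$, and product $[A][B]=\sum_C\pi^C_{AB}(0)[C]$. The product is zero if $\operatorname{co}(A)\ne\operatorname{ro}(B)$.

Let $\widehat K$ be the algebra of formal sums $\sum\beta_A[A]$, with $\beta_A\in\mathbb Q$, that have finitely many terms for each value of $\operatorname{ro}(A)$ and for each value of $\operatorname{co}(A)$. Its unit is the sum of the orthogonal idempotents $[\operatorname{diag}\mu]$, $\mu\in\mathbb Z^n$.

Write $D\in\Theta$ as $A+\operatorname{diag}\lambda$, where $A$ has zero diagonal, and put
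$$\{D\}=\sum_{\mu\in\mathbb Z^n}\ \prod_{i=1}^n\binom{\mu_i}{\lambda_i}\,[A+\operatorname{diag}\mu]\in\widehat K.$$
This is the element $A\{\lambda\}$ of [F1]. Let $V_{\mathbb Z}$ and $V_{\mathbb Q}$ be the spans of the $\{D\}$ over $\mathbb Z$ and over $\mathbb Q$.

**The Hall lattice.** Consider the cyclic quiver with vertex set $\mathbb Z/n$ and arrows $i\to i+1$. For $i\le j$, let $M^{ij}$ be the uniserial nilpotent representation with composition factors $i,i+1,\dots,j-1$, read from the top. Thus $M^{ii}=0$. For $A\in\Theta^+$, let $M(A)$ be the direct sum of $a_{ij}$ copies of $M^{ij}$ over all $(i,j)\in P$ with $i<j$.

By Ringel [R] and Guo [Gu], there are polynomials $\varphi^C_{AB}$ with integer coefficients such that, over every finite field $\mathbb F_q$,
$$\varphi_{AB}^C(q)=\#\{N\subseteq M(C)\mid N\cong M(B),\ M(C)/N\cong M(A)\}.$$
The Hall algebra at $q=1$ is the ring $H$ with $\mathbb Z$-basis $u_A$, $A\in\Theta^+$, and product $u_Au_B=\sum_C\varphi^C_{AB}(1)u_C$.

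There are unique ring homomorphisms $\iota^+:H\to U$ and $\iota^-:H^{\rm op}\to U$ with $\iota^+(u_{E_{ij}})=E_{ij}$ and $\iota^-(u_{E_{ij}})=E_{ji}$ for $i<j$. This known fact is reproved in §5. Let $U^0_{\mathbb Z}$ be the $\mathbb Z$-span of the elements $\prod_i\binom{E_{ii}}{\lambda_i}$, $\lambda\in\mathbb N^n$. Fu's lattice is the $\mathbb Z$-module
$$U_{\mathbb Z}=\iota^+(H)\,U_{\mathbb Z}^0\,\iota^-(H)\subset U.$$

**Generic matrices.** Take commuting variables $x_p,y_p$ for $p\in P$, and form the periodic arrays $X=(x_{ij})$ and $Y=(y_{ij})$. Their product has as entries the formal series $(XY)_{ij}=\sum_{k\in\mathbb Z}x_{ik}y_{kj}$. For a periodic array $G$ and an integer matrix $C$, write
$$G^C=\prod_{p\in P}G_p^{\,c_p}.$$

**Theorem.**

**(a)** The stabilization property holds, and $K$ and $\widehat K$ are associative.

**(b)** The elements $\{D\}$, $D\in\Theta$, are linearly independent, and $V_{\mathbb Z}$ is a subring of $\widehat K$. Its product is
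$$\{A\}\{B\}=\sum_{C\in\Theta}h^C_{AB}\{C\},\qquad\text{where}\quad (X+Y+XY)^C=\sum_{A,B\in\Theta}h^C_{AB}X^AY^B.\tag{2}$$

**(c)** The assignment $E_p\mapsto\{E_p\}$ extends to an algebra isomorphism $\xi:U\to V_{\mathbb Q}$.

**(d)** We have $\xi(U_{\mathbb Z})=V_{\mathbb Z}$. In particular, $U_{\mathbb Z}$ is a subring of $U$.

**(e)** $U_{\mathbb Z}$ is a Hopf subalgebra of $U$ over $\mathbb Z$.

**(f)** The natural homomorphism $\xi_r:U\to S_r\otimes\mathbb Q$, which sends $E_p$ to the part of $\{E_p\}$ supported on $\Theta_r$, maps $U_{\mathbb Z}$ onto $S_r$.

**(g)** The ring $V_{\mathbb Z}$ is generated by the elements $\{\sum_i\alpha_iE_{i,i+1}\}$, $\{\sum_i\alpha_iE_{i+1,i}\}$ and $\{kE_{ii}\}$, for $\alpha\in\mathbb N^n$ and $k\in\mathbb N$.

Parts (c) and (d) are the main theorem [F1, 9.2]. Parts (a), (e), (f) and (g) are [F1, 6.1, 9.3, 9.5 and 8.5(2)].

## 3. The product $XY$: proof of (a)

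Let $R$ be the ring of formal power series in the off-diagonal variables, with coefficients in $\mathbb Z[x_{ii}^{\pm1},y_{ii}^{\pm1}:1\le i\le n]$. Arbitrary infinite sums of distinct off-diagonal monomials are allowed. Products make sense because a monomial has only finitely many divisors. In $R$ we have
$$(XY)_{ii}=x_{ii}y_{ii}(1+\eta_i),\qquad \eta_i=\sum_{k\in\mathbb Z,\ k\ne i}\frac{x_{ik}y_{ki}}{x_{ii}y_{ii}}.$$
So $(XY)_{ii}$ is a unit, and for every $C\in\widetilde\Theta$ we can define integers $m^C_{AB}$ by
$$(XY)^C=\sum_{A,B\in\widetilde\Theta}m^C_{AB}\,X^AY^B.\tag{3}$$

**Lemma 1.** In $S_r$ we have $[A][B]=\sum_{C\in\Theta_r}m^C_{AB}[C]$.

*Proof.* The case $r=0$ is trivial. Identify $F$ with $\mathbb Z^r$ by $f\mapsto(f(1),\dots,f(r))$. Then $W$ acts by permuting the coordinates and shifting each by a multiple of $n$. So the $f_\lambda$ represent the orbits, and $\underline{W_\lambda}w\mapsto f_\lambda w$ identifies $\bigoplus_\lambda\underline{W_\lambda}\,\mathbb ZW$ with $\mathbb ZF$.

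For the same reason, the orbits on $F\times F$ are classified by the matrix
$$\tau(f,g)=\sum_{s=1}^rE_{f(s),g(s)}\in\Theta_r,$$
whose $(i,j)$ entry is $|f^{-1}(i)\cap g^{-1}(j)|$. In particular, $\tau(f_\lambda w,f_\mu)$ is the matrix of $W_\lambda wW_\mu$. The definition of $[A]$ therefore reads
$$[A]g=\sum_{f:\ \tau(f,g)=A}f.$$
Fix $f,f'$ with $\tau(f,f')=C$. The coefficient of $[C]$ in $[A][B]$ is the number of $g\in F$ with $\tau(f,g)=A$ and $\tau(g,f')=B$. This is the coefficient of $X^AY^B$ in
$$\prod_{s=1}^r\ \sum_{k\in\mathbb Z}x_{f(s),k}\,y_{k,f'(s)}=(XY)^C.\qquad\square$$

Next, $m^C_{AB}\neq0$ implies
$$\operatorname{ro}(C)=\operatorname{ro}(A),\quad \operatorname{co}(A)=\operatorname{ro}(B),\quad \operatorname{co}(B)=\operatorname{co}(C),\quad \|C\|\le\|A\|+\|B\|.\tag{4}$$
Indeed, these conditions are preserved under adding triples $(A,B,C)$. They hold for each monomial of $(XY)_{ij}$ with $C=E_{ij}$, for $(x_{ii}y_{ii})^{-1}$ with $C=-E_{ii}$, and for each monomial of $\eta_i$ with $C=0$.

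For given $A$ and $B$, only finitely many $C\in\widetilde\Theta$ satisfy (4). The inequality leaves finitely many off-diagonal parts, and the row sums then fix the diagonal. Also, (4) is unchanged when $aI$ is added to all three matrices.

Put $1+\eta=\prod_{i=1}^n(1+\eta_i)$. Then $(XY)^{C+aI}=X^{aI}Y^{aI}(1+\eta)^a(XY)^C$, so
$$m^{C+aI}_{A+aI,\,B+aI}=\sum_{k\ge0}\binom ak\cdot\Big(\text{coefficient of }X^AY^B\text{ in }\eta^k(XY)^C\Big).$$
The coefficients on the right vanish for large $k$, since each monomial of $\eta$ contains an off-diagonal variable. So the right side is an integer-valued polynomial $\pi^C_{AB}(a)$, and it is zero unless (4) holds. Lemma 1 now gives (1). Setting $a=0$ gives
$$[A][B]=\sum_{C\in\widetilde\Theta}m^C_{AB}[C]\quad\text{in }K,\text{ for all }A,B\in\widetilde\Theta.\tag{5}$$
The associativity identities for the polynomials $\pi^C_{AB}$ hold for all large $a$, hence at $a=0$. By (4), the product extends to $\widehat K$, and each coefficient of a product is a finite sum. This proves (a).

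## 4. Expansion at the identity: proof of (b) and (c)

For $C\in\widetilde\Theta$, define integers $b(C,D)$ by the power series expansion
$$(I+X)^C=\sum_{D\in\Theta}b(C,D)X^D.$$
If $C=A+\operatorname{diag}\mu$, where $A$ has zero diagonal, the left side is $X^A\prod_i(1+x_{ii})^{\mu_i}$. So the definition of $\{D\}$ says exactly that
$$\{D\}=\sum_{C\in\widetilde\Theta}b(C,D)[C].\tag{6}$$
For $C\in\Theta$, the polynomial $(I+X)^C$ is $X^C$ plus terms of lower degree. Hence
$$b(C,D)=\delta_{CD}\qquad\text{if }C,D\in\Theta\text{ and }|C|\le|D|.\tag{7}$$
Given a nontrivial finite combination $\sum k_D\{D\}$, choose $C$ with $k_C\neq0$ and $|C|$ minimal. By (7), the coefficient of $[C]$ in the combination is $k_C$. So the $\{D\}$ are linearly independent.

Put $Z=X+Y+XY$. Every monomial $X^AY^B$ of $Z_{ij}$ has $|A|+|B|\ge1$ and $\|A\|+\|B\|\ge|i-j|$. Therefore
$$h^C_{AB}\ne0\quad\Longrightarrow\quad |C|\le|A|+|B|\ \text{ and }\ \|C\|\le\|A\|+\|B\|.\tag{8}$$
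In particular, the sum over $C$ in (2) is finite.

**Lemma 2.** For $A,B\in\Theta$ we have $\{A\}\{B\}=\sum_Dh^D_{AB}\{D\}$.

*Proof.* The substitution $X\mapsto I+X$, $Y\mapsto I+Y$ changes only the diagonal variables, and it sends them to invertible power series. Applied to each Laurent polynomial coefficient, it defines a ring homomorphism from $R$ to the ring of power series in all the variables. It sends $XY$ to $I+Z$. So for $C\in\widetilde\Theta$ it turns (3) into
$$\sum_{D\in\Theta}b(C,D)Z^D=(I+Z)^C=\sum_{A',B'\in\widetilde\Theta}m^C_{A'B'}(I+X)^{A'}(I+Y)^{B'}.$$
Comparing coefficients of $X^AY^B$ gives an equality of finite sums:
$$\sum_Db(C,D)\,h^D_{AB}=\sum_{A',B'}b(A',A)\,b(B',B)\,m^C_{A'B'}.$$
By (5) and (6), the two sides are the coefficients of $[C]$ in $\sum_Dh^D_{AB}\{D\}$ and in $\{A\}\{B\}$. $\square$

This proves (b).

The part of $Z^C$ of lowest total degree is $(X+Y)^C$, of degree $|C|$. So (2) gives
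$$\{A\}\{B\}=\prod_{p\in P}\binom{a_p+b_p}{a_p}\,\{A+B\}+\text{lower terms}.\tag{9}$$
Here and below, "lower terms" after $\{D\}$ means an integer combination of elements $\{C\}$ with $|C|<|D|$.

Let $\ell:\mathfrak g\to V_{\mathbb Q}$ be the linear map $E_p\mapsto\{E_p\}$. For $s\in P$, the coefficient of $x_py_{p'}$ in $Z_s$ is the $s$-entry of the matrix product $E_pE_{p'}$. Thus (2) gives
$$\{E_p\}\{E_{p'}\}=(1+\delta_{pp'})\{E_p+E_{p'}\}+\ell(E_pE_{p'}).$$
The first term on the right is symmetric in $p$ and $p'$. So $\ell$ preserves commutators, and it extends to an algebra homomorphism $\xi:U\to V_{\mathbb Q}$, with $\xi(1)=\{0\}$.

Fix a total order on $P$. By (9), the image of a PBW monomial is
$$\xi\Big(\prod_pE_p^{\,d_p}\Big)=\Big(\prod_pd_p!\Big)\{D\}+\text{lower terms}\qquad(D\in\Theta).$$
So $\xi$ sends a basis of $U$ to a basis of $V_{\mathbb Q}$. This proves (c).

## 5. Hall numbers at $q=1$: proof of (d)

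Let $V^+,V^0,V^-$ be the $\mathbb Z$-spans of the $\{D\}$ with $D$ in $\Theta^+,\Theta^0,\Theta^-$ respectively.

To compute $h^C_{AB}$ for $A,B\in\Theta^+$, we may set $x_{ij}=y_{ij}=0$ for $i\ge j$. Then $Z_{ij}=0$ for $i\ge j$, so $h^C_{AB}=0$ unless $C\in\Theta^+$. For $i<j$ we get
$$Z_{ij}=y_{ij}+\sum_{i<k<j}x_{ik}y_{kj}+x_{ij}.\tag{10}$$

**Lemma 3.** For $A,B,C\in\Theta^+$ we have $\varphi^C_{AB}(1)=h^C_{AB}$.

*Proof.* Work over $\mathbb F_q$. Write $M(C)=M_1\oplus\dots\oplus M_d$, where each $M_s$ is some nonzero $M^{ij}$. Let $\mathcal N$ be the set of submodules counted by $\varphi^C_{AB}(q)$. Call a submodule $N$ *homogeneous* if $N=\bigoplus_s(N\cap M_s)$.

The submodules of $M^{ij}$ are the $M^{kj}$ for $i\le k\le j$, with quotients $M^{ik}$. They correspond to the terms of (10), with $x$ recording the quotient and $y$ the submodule. By Krull–Schmidt, $\mathcal N$ therefore has exactly $h^C_{AB}$ homogeneous members.

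The algebra $\mathbb F_q^d$ acts on $M(C)$ by scaling the summands, and its unit group $T$ permutes $\mathcal N$. For $N\in\mathcal N$, the set $L=\{z\in\mathbb F_q^d\mid zN\subseteq N\}$ is a unital subalgebra of $\mathbb F_q^d$. So $L\cong\mathbb F_q^e$ for some $e\le d$, and $e=d$ exactly when $N$ is homogeneous. The stabilizer of $N$ in $T$ is $L^\times$, so the orbit of $N$ has $(q-1)^{d-e}$ elements. Hence
$$\varphi^C_{AB}(1)\equiv\varphi^C_{AB}(q)\equiv h^C_{AB}\pmod{q-1}.$$
The two outer integers do not depend on $q$, and $q$ can be arbitrarily large. So they are equal. $\square$

Thus $u_A\mapsto\{A\}$ is a ring isomorphism $H\to V^+$. Transposing $Z$ gives $Y^{\mathsf T}+X^{\mathsf T}+Y^{\mathsf T}X^{\mathsf T}$, so by (2) the map $\{D\}\mapsto\{D^{\mathsf T}\}$ is an anti-automorphism of $V_{\mathbb Z}$. Hence $u_A\mapsto\{A^{\mathsf T}\}$ is an isomorphism $H^{\rm op}\to V^-$.

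Composing these two isomorphisms with $\xi^{-1}$ gives homomorphisms $\iota^\pm$ with the values prescribed in §2. They are unique, because (9), applied in $V^+\cong H$, shows that the $u_{E_{ij}}$ generate $H\otimes\mathbb Q$. Therefore
$$\xi(\iota^\pm(H))=V^\pm.$$
Since $\xi(E_{ii})=\sum_\mu\mu_i[\operatorname{diag}\mu]$ and the $[\operatorname{diag}\mu]$ are orthogonal idempotents,
$$\xi\Big(\prod_i\binom{E_{ii}}{\lambda_i}\Big)=\{\operatorname{diag}\lambda\}.\tag{11}$$
So $\xi(U_{\mathbb Z})=V^+V^0V^-$, which lies in $V_{\mathbb Z}$ by (b).

Conversely, split $D\in\Theta$ as $D^++D^0+D^-$, with parts in $\Theta^+,\Theta^0,\Theta^-$. The three parts have disjoint supports, so the binomial coefficients in (9) all equal $1$:
$$\{D^+\}\{D^0\}\{D^-\}=\{D\}+\text{lower terms}.$$
By induction on $|D|$, every $\{D\}$ lies in $V^+V^0V^-$. This proves (d) and completes the proof of the realization theorem.

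## 6. Proof of (e), (f) and (g)

Identify $U$ with $V_{\mathbb Q}$ by $\xi$.

**(e)** Define a linear map by
$$\Delta\{C\}=\sum_{C'+C''=C}\{C'\}\otimes\{C''\}\qquad(C',C''\in\Theta).$$
The identity $Z^{C'+C''}=Z^{C'}Z^{C''}$ gives
$$h^{C'+C''}_{AB}=\sum_{A'+A''=A,\ B'+B''=B}h^{C'}_{A'B'}\,h^{C''}_{A''B''}.$$
The two sides are the coefficients of $\{C'\}\otimes\{C''\}$ in $\Delta(\{A\}\{B\})$ and in $\Delta\{A\}\,\Delta\{B\}$. So $\Delta$ is an algebra homomorphism. Each $\{E_p\}$ is primitive for $\Delta$, so $\Delta$ is the coproduct of $U$. The counit is then $\{C\}\mapsto\delta_{C,0}$. Both are defined over $\mathbb Z$.

The antipode $\sigma$ satisfies $\sum_{C'+C''=C}\sigma(\{C'\})\{C''\}=\delta_{C,0}$. Induction on $|C|$ gives $\sigma(\{C\})\in V_{\mathbb Z}$.

**(f)** Let $\zeta_r:\widehat K\to S_r\otimes\mathbb Q$ delete all terms $[C]$ with $C\notin\Theta_r$. Only finitely many terms remain, since $\operatorname{ro}$ takes finitely many values on $\Theta_r$.

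For $C\in\Theta_r$, only monomials $X^AY^B$ with $A,B\in\Theta_r$ occur in $(XY)^C$. So $\zeta_r$ is an algebra homomorphism, by (5) and Lemma 1. Its restriction to $U$ is $\xi_r$. By (6), it maps $V_{\mathbb Z}$ into $S_r$. By (7),
$$\zeta_r\{D\}=[D]\qquad\text{for all }D\in\Theta_r.$$
So $\xi_r(U_{\mathbb Z})=S_r$. Surjectivity persists after tensoring with any commutative ring.

**(g)** By (11), the $\{kE_{ii}\}$ generate $V^0$. Using transposition and $V_{\mathbb Z}=V^+V^0V^-$, it remains to generate $\{D\}$ for $D\in\Theta^+$. We use induction on $\nu(D)=\|D\|-|D|\ge0$. If $\nu(D)=0$, then $\{D\}$ is one of the generators. Otherwise put
$$A=\sum_{i=1}^n\operatorname{ro}(D)_i\,E_{i,i+1},\qquad B=\sum_{(i,j)\in P,\ j>i+1}d_{ij}E_{i+1,j}.$$
Then $\{A\}$ is a generator, $\nu(B)<\nu(D)$, $|A|=|D|$, and $\|A\|+\|B\|=\|D\|$.

Suppose $h^C_{AB}\neq0$. Then $C\in\Theta^+$, and $\|C\|\le\|D\|$ by (8). Each factor (10) of $Z^C$ supplies at most one $x$-variable, so $|C|\ge|D|$. If $|C|=|D|$, each factor $Z_{ij}$ must supply its unique term containing $x_{i,i+1}$. These terms multiply to $X^AY^B$ exactly when $C=D$, and so $h^D_{AB}=1$.

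Hence $\{A\}\{B\}-\{D\}$ is an integer combination of elements $\{C\}$ with $C\in\Theta^+$ and $\nu(C)<\nu(D)$. This completes the induction and the proof of the theorem. $\square$
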